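\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\catO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Uqb}{\mathcal{U}_q\mathfrak{b}}
\newcommand{\Uqlg}{\mathcal{U}_q(\mathcal{L}\mathfrak{g})}
\newcommand{\bpsi}{\mathbf{\Psi}}
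\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Derived equivalences and Weyl group twists]{Derived equivalences between Weyl group twists of the category $\catO$ for quantum affine Borel algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Wang attached to each Weyl group element $w$ a category $\catO^w$ of representations of a quantum affine Borel algebra, and left open whether these categories are equivalent. We settle this question in all untwisted types. Two of the abelian categories are equivalent only if they are related by an automorphism of the affine Dynkin diagram. In contrast, their finite length parts always generate equivalent triangulated subcategories of the derived category of weight modules.

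These equivalences are canonical, satisfy the braid relations, and are perverse across each face of a Weyl chamber. It follows that the primitive ideals arising from $\catO^w$ do not depend on $w$. For the quantum loop algebra, we obtain an action of the braid group on the derived category $\catO$, which lifts an action of the Weyl group on its Grothendieck group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finite-dimensional representations of a quantum affine algebra do not single out a Weyl chamber. The category $\catO$ of D.~Hernandez and M.~Jimbo \cite{HJ} does. It consists of modules over the Borel subalgebra $\Uqb$ whose weights are bounded in the direction of the positive roots, and it contains the prefundamental representations, which give Baxter's $Q$-operators \cite{FH1}.

The Weyl group symmetry of $q$-characters, found by E.~Frenkel and D.~Hernandez \cite{FH2}, uses all chambers at once. It acts on a sum of completions indexed by the Weyl group $W$. This led K.~Wang \cite{Wa} to introduce a category $\catO^w$ for each $w\in W$, by bounding the weights in the direction of $w\Phi_+$. Wang classified its simple objects and conjectured that their characters are closely related to those of $\catO$. Since Lusztig's automorphisms do not preserve $\Uqb$, they give no functor from $\catO$ to $\catO^w$. Whether the two categories are equivalent is left open in \cite[Section~1]{Wa}.

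Much has since been learned about characters. A.~Negu\c{t} computed the constant part of the simple $q$-characters of $\catO$ \cite{Ne}, D.~Hernandez and A.~Negu\c{t} identified the remaining part through shifted quantum affine algebras \cite{HN}, and the extended $QQ$-system was established for shifted Yangians of simply-laced type in \cite{KLLPW}. We know of no earlier functor relating the categories $\catO^w$ for general $w$.

In this article we compare the categories themselves. The answer to Wang's question has two parts. For the abelian categories it is negative: $\catO^w$ and $\catO^{w'}$ are equivalent if and only if an automorphism of the affine Dynkin diagram takes one chamber to the other (Theorem~\ref{thm:abelian}). In types $E_8$, $F_4$ and $G_2$, no two of the $|W|$ categories are equivalent.

For derived categories it is positive. Let $\D^w$ be the category of bounded complexes of weight $\Uqb$-modules whose cohomology has finite length and lies in $\catO^w$, taken inside the derived category of all weight modules. Our main result (Theorem~\ref{thm:main}) gives, for all $w,w'\in W$, a canonical equivalence
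\[
F_{w',w}:\D^w\xrightarrow{\ \sim\ }\D^{w'}.
\]
These functors satisfy the braid relations and commute with tensoring by finite-dimensional modules. On characters, they re-expand a rational function in another chamber. Across a face of a chamber they are perverse equivalences in the sense of \cite{CR}. This gives canonical bijections between simple modules which preserve annihilators (Theorem~\ref{thm:perverse}).

The same construction applies to the category $\hO$ of modules over the whole quantum loop algebra \cite{MY}. There it can be combined with Lusztig's automorphisms. We obtain an action of the braid group on a single triangulated category, and the induced action on the Grothendieck group factors through $W$ (Theorem~\ref{thm:braid}).

Our functors have two models. Their universal property is that of the shuffling functors of Braden, Licata, Proudfoot and Webster \cite{BLPW}, which I.~Losev proved to be equivalences for quantized symplectic resolutions \cite{Lo}. Their construction, by localizing at root vectors, follows Arkhipov's twisting functors \cite{Ar,AS} and their quantum versions \cite{An,Pe}. The proof of full faithfulness is in the spirit of the equivalence between torsion modules and complete modules \cite{DG}.

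Those theories rely on Verma modules in $\catO$ and on blocks with finitely many simple objects, and neither is available here. Moreover, infinitely many root vectors change sign across each wall. We show that finitely many of them suffice for a given module. The main difficulty is then to prove that the result has finite length. For this we prove that the annihilator of a simple module of $\catO^w$ kills only finitely many simple modules of $\catO^{w'}$ (Theorem~\ref{thm:finite}). This extends to all pairs of chambers a phenomenon known for truncated shifted algebras \cite{He,HZ}. It rests on a polynomiality property of $R$-matrices which, for $w=e$, goes back to \cite{FH1,Zh}.

The article is organized in the following way.

Section~\ref{sec:prelim} fixes notation and recalls root vectors adapted to a chamber.

Section~\ref{sec:ann} studies annihilators of simple modules by means of the quasi-$R$-matrix.

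Section~\ref{sec:loc} constructs the localizations which move a simple module across a face.

Section~\ref{sec:equiv} proves the derived equivalences and determines when the abelian categories are equivalent.

Section~\ref{sec:loop} constructs the braid group action for quantum loop algebras.

Section~\ref{sec:further} lists some questions that we do not settle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum affine algebras}
Let $\g$ be a finite-dimensional simple Lie algebra, with Dynkin nodes $I$, roots $\Phi=\Phi_+\sqcup\Phi_-$, root lattice $\Lambda$ and weight lattice $P$. Put $\Lambda_\pm=\pm\sum_{i\in I}\N\alpha_i$. Let $(C_{ij})$ be the untwisted affine Cartan matrix, indexed by $\hat I=I\sqcup\{0\}$, and normalize the form by $(\alpha_i,\alpha_i)=2d_i$. An element of the affine root lattice is written $\beta=\bar\beta+n(\beta)\delta$ with $\bar\beta\in\Lambda$.

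Fix $q\in\Ci^*$, not a root of unity, together with a logarithm, and put $q_i=q^{d_i}$. The quantum loop algebra $U=\Uqlg$ has Chevalley generators $e_i,f_i,k_i^{\pm1}$ ($i\in\hat I$) and Drinfeld generators $x^\pm_{i,m}$, $h_{i,r}$ ($i\in I$), normalized as in \cite[Section~2.1]{Wa}. We use the coproduct
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i .
\]
For $\nu\in\Lambda$, define $k^\nu$ multiplicatively by $k^{\bar\alpha_i}=k_i$. The algebra $U$ is graded by the affine root lattice, and an element of \emph{degree} $\beta$ has \emph{weight} $\bar\beta$.

Let $U^+$ and $U^-$ be generated by the $e_i$ and the $f_i$ respectively. The Borel algebra $\Uqb$ is generated by $U^+$ and the $k^\nu$. It contains $x^+_{i,m}$ for $m\ge0$ and $x^-_{i,m}$ for $m\geq1$, and $h_{i,r}\in U^+_{r\delta}$ for $r\ge1$ \cite{Be1}. We denote by $\tau$ the anti-automorphism of $U$ which fixes $e_i,f_i$ and inverts $k_i$.

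\subsection{Representations and characters}
Weights are elements of $\Hom(\Lambda,\Ci^*)$, written additively. This group contains $\Lambda$ through $\nu\mapsto q^{(\nu,\cdot)}$. Let $\cM$ be the category of all $\Uqb$-modules which are sums of their weight spaces.

\begin{definition}[\cite{HJ,Wa}]
The category $\catO^w$ consists of the modules in $\cM$ with finite-dimensional weight spaces whose weights lie in a finite union of cones $\lambda+w\Lambda_-$. We denote by $\catO^w_f$ its subcategory of modules of finite length, and by $\D^w\subset D^b(\cM)$ the full subcategory of complexes with cohomology in $\catO^w_f$.
\end{definition}

Thus $\D^w$ is the triangulated subcategory generated by the simple objects of $\catO^w$. The character of a module is $\chi(M)=\sum_\lambda\dim M_\lambda\, e^\lambda$, and that of a complex is the alternating sum over its cohomology. We write $\hgt_w$ for the linear form equal to $1$ on each $w\alpha_i$, $i\in I$. We use it to compare weights in a given coset of $\Lambda$.

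Let $M^\vee=\bigoplus_\lambda M_\lambda^*$, with the action twisted by $\tau$. The functor $\vee$ is exact, changes the sign of weights, and satisfies $\Hom(M,N^\vee)=\Hom(N,M^\vee)$. It restricts to a duality between $\D^w$ and $\D^{ww_0}$, where $w_0$ is the longest element of $W$.

The \emph{normalized $l$-weight} of a common eigenvector of the $h_{i,r}$, $r\ge1$, is the tuple $\bpsi=(\psi_i(z))_{i\in I}$ given by
\[
\psi_i(z)=\exp\Big((q_i-q_i^{-1})\sum_{r\ge1}h_{i,r}(\bpsi)z^r\Big),
\]
where $h_{i,r}(\bpsi)$ is the eigenvalue of $h_{i,r}$.

Finite-dimensional $U$-modules are taken of type $1$. On the highest vector of the simple module $L(\prod_{i}\prod_{s=1}^{n_i}Y_{i,a_{i,s}})$, the element $k_i$ acts by $q_i^{n_i}$, and $h_{i,r}$ acts by $\frac{[r]_{q_i}}{r}\sum_s a_{i,s}^r$ for all $r\neq0$. Finitely many power sums in sufficiently many variables are algebraically independent. This gives the following \emph{density property}: a polynomial in the $k_i^{\pm1}$ and $h_{i,r}$ which vanishes on all these highest vectors is zero.

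\subsection{Braid groups}
We write $\sT_i$ ($i\in\hat I$) for Lusztig's automorphism $T''_{i,1}$ of $U$, and $S_i$ ($i\in I$) for the operator $T'_{i,-1}$ on finite-dimensional modules \cite{Lu}. We write $T_i$ ($i\in I$) for Chari's action on normalized $l$-weights \cite{Ch}; see \cite[Section~3.1]{Wa}. Reduced expressions define $\sT_w$, $S_w$ and $T_w$.

The components of $T_i^{\pm1}\bpsi$ are products of series $\psi_j(q^nz)^{\pm1}$. Hence $T_w$ is linear and invertible in the coordinates $(h_{i,r}(\bpsi))_{i\in I}$ for each $r$, and it preserves rationality. We use Chari's theorem \cite[Proposition~4.1]{Ch}: if a simple finite-dimensional $U$-module $V$ has highest weight $\omega$ and normalized highest $l$-weight $\bpsi$, then the line $V_{w\omega}$ has normalized $l$-weight $T_w\bpsi$.

\subsection{Root vectors}
Let $\mathcal R$ be the set of positive affine roots, each $r\delta$ being repeated $|I|$ times. The next theorem is due to Beck \cite{Be2} for the standard chamber and to Ito \cite{It} in general; see also \cite{MT}.

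\begin{theorem}\label{thm:PBW}
For each $w\in W$ there are a total order on $\mathcal R$ and elements $E_\beta\in U^+_\beta$ with the following properties.
\begin{enumerate}
\item The roots with $\bar\beta\in w\Phi_+$ form an initial segment $\beta_1<\beta_2<\cdots$. For some infinite reduced word $(i_1,i_2,\dots)$, we have $\beta_n=s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$ and $E_{\beta_n}=\sT_{i_1}\cdots\sT_{i_{n-1}}(e_{i_n})$.
\item The ordered monomials $E^a=\prod_\beta E_\beta^{a_\beta}$ form a basis of $U^+$.
\item For $\beta<\gamma$, the element $E_\gamma E_\beta-q^{\pm(\beta,\gamma)}E_\beta E_\gamma$ is a combination of ordered monomials in root vectors strictly between $\beta$ and $\gamma$. The sign is fixed.
\end{enumerate}
\end{theorem}

Lusztig's four variants of $\sT_i$ are exchanged by $\tau$ and the bar involution, so the choice of variant does not affect this statement. As in \cite{HJ,FH1}, we use such results at our value of $q$, although they are usually stated over $\mathbb Q(q)$. The Gram determinants of these bases do not vanish away from roots of unity.

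Order the exponents $a$ first by the height of the degree of $E^a$, and then by the size of $a_\beta$ at the smallest $\beta$ where they differ. This is a well-ordering $\prec$, compatible with addition. By (3) and induction, a product of root vectors, in any order, in which each $E_\beta$ occurs $a_\beta$ times lies in
\begin{equation}\label{eq:lead}
\Ci^*E^a+\sum_{b\prec a}\Ci E^b .
\end{equation}
In particular, the monomials with the $E_{\beta_n}$ placed on the right also form a basis.

Let $\bar\Delta$ be the algebra homomorphism on $U^+$ with $\bar\Delta(e_i)=e_i\otimes1+k_i^{-1}\otimes e_i$.

\begin{lemma}\label{lem:coprod}
For $E=E_{\beta_n}$ we have
\[
\Delta(E)=k^{\bar\beta_n}\otimes E+\sum_s E'_sk^{\nu_s}\otimes E''_s,\qquad
\bar\Delta(E)=E\otimes1+\sum_s c_sE''_sk^{-\nu'_s}\otimes E'_s,
\]
where $c_s\in\Ci$, and $E'_s,E''_s\in U^+$ have weights $\nu'_s,\nu_s$ with $\nu'_s\in w\Lambda_+\setminus\{0\}$.
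\end{lemma}
\begin{proof}
By \cite[37.3.2]{Lu}, $\Delta(\sT_iu)$ is the conjugate of $(\sT_i\otimes\sT_i)\Delta(u)$ by a series whose first tensor factors have degrees in $\N\alpha_i$. By induction on the length of the word, the first tensor factors of $\Delta(E)$ have degrees in $\N\beta_1+\dots+\N\beta_n$. This is the first formula. The second follows from it by \cite[1.2.11]{Lu}.
\end{proof}

\subsection{Simple modules}
A non-zero weight vector is called \emph{$w$-singular} if all the $E_{\beta_n}$ kill it. By \eqref{eq:lead}, a $w$-singular vector of weight $\lambda$ generates a module with weights in $\lambda+w\Lambda_-$.

\begin{lemma}\label{lem:HC}
Each $x\in U^+_{m\delta}$ is congruent modulo $\sum_nU^+E_{\beta_n}$ to a unique polynomial $p^w(x)$ of degree $m\delta$ in the $h_{i,r}$, $r\geq 1$.
\end{lemma}
\begin{proof}
A monomial of weight zero which contains a real root vector contains some $E_{\beta_n}$. So the image of $U^+_{m\delta}$ in the quotient is spanned by monomials in imaginary root vectors. Their number equals the number of monomials of degree $m\delta$ in the $h_{i,r}$. The latter are linearly independent in the quotient: evaluate them on the $w$-singular lines $V_{w\omega}$ of simple finite-dimensional modules, and use Chari's theorem and density.
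\end{proof}

This gives the part of Wang's classification that we need.

\begin{corollary}[{\cite[Section~5]{Wa}}]\label{cor:simple}
The $w$-singular vectors of a simple module $L\in\catO^w$ span a one-dimensional weight space $L_\lambda$. Its normalized $l$-weight $\bpsi$ is rational, and the pair $(\lambda,\bpsi)$ determines $L$.
\end{corollary}
\begin{proof}
Singular vectors exist, and each generates $L$. So they all have the same weight $\lambda$, and they span $L_\lambda$. Let $v\in L_\lambda$ be a common eigenvector of the $h_{i,r}$. By Lemma~\ref{lem:HC}, $L_\lambda=\Ci v$, and $(\lambda,\bpsi)$ determines the matrix coefficient of $L$ at $v$, hence $L$.

The operators $x^-_{i,m}$, $m\geq1$, satisfy a linear relation on the finite-dimensional space $L_\lambda\oplus L_{\lambda+\alpha_i}$. Its commutators with the $x^+_{i,m'}$, $m'\geq 0$, give a linear recurrence for the coefficients of $\psi_i$, as in \cite[Lemma~3.9]{HJ}.
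\end{proof}

We call $(\lambda,\bpsi)$ the \emph{parameter} of $L$.

\section{Annihilators of simple modules}\label{sec:ann}

In this section we find two families of relations in the annihilator $\Ann L\subset\Uqb$ of a simple module. In any chamber, the first leaves finitely many possibilities for $\bpsi$, and the second does the same for $\lambda$.

\subsection{The quasi-\texorpdfstring{$R$}{R}-matrix}
Let $\Theta=\sum_\nu\Theta_\nu$, with $\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$ and $\Theta_0=1$, be Lusztig's quasi-$R$-matrix \cite[4.1.2]{Lu}. It satisfies
\begin{equation}\label{eq:intertwine}
\Delta(u)\Theta=\Theta\bar\Delta(u),\qquad u\in U^+.
\end{equation}
By \cite{Da} (see also \cite[Section~7]{FH1}), $\Theta=\Theta^+\Theta^0\Theta^-$. The second tensor factors of $\Theta^\pm-1$ have weights in $\Lambda_\pm\setminus\{0\}$, and
\begin{equation}\label{eq:theta0}
\Theta^0=\exp\Big(\sum_{j\in I,\ r\ge1}(q_j-q_j^{-1})\,\tilde h_{j,-r}\otimes h_{j,r}\Big).
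\end{equation}
Here $(\tilde h_{j,-r})_{j\in I}$ is the basis of the span of the $h_{i,-r}$ determined by
\[
[\tilde h_{j,-r},x^-_{l,m}]=\epsilon\,\delta_{jl}\,x^-_{j,m-r},
\]
for a fixed sign $\epsilon$. In conventions where $\Theta^+$ and $\Theta^-$ change places, one replaces $w_0$ by $e$ in \eqref{eq:kappa0} below, with no effect on the argument.

For a finite-dimensional $U$-module $V$, let
\[
\Theta_V(z)=\sum_\nu z^{n(\nu)}\Theta_\nu\in(\End V\otimes U^+)[[z]].
\]

\subsection{Diagonal blocks}
\begin{definition}
Let $\kappa^w_{V,\bpsi}(z)\in(\End V)[[z]]$ be obtained from $\sum_mz^m\Theta_{m\delta}$ by applying $p^w$ to the second factor and evaluating at $\bpsi$.
\end{definition}

This series preserves the weight spaces of $V$. If $v$ is $w$-singular with normalized $l$-weight $\bpsi$, then $\kappa^w_{V,\bpsi}(z)y\otimes v$ is the component of $\Theta_V(z)(y\otimes v)$ along the weight of $v$. The factorization of $\Theta$ gives
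\begin{equation}\label{eq:kappa0}
\kappa^{w_0}_{V,\bpsi}(z)=\exp\Big(\sum_{j,r}(q_j-q_j^{-1})\,h_{j,r}(\bpsi)\,z^r\,\tilde h_{j,-r}\Big).
\end{equation}

\begin{lemma}\label{lem:conj}
For all $w$, $V$ and $\bpsi$, we have $\kappa^w_{V,T_w\bpsi}(z)=S_w\,\kappa^e_{V,\bpsi}(z)\,S_w^{-1}$.
\end{lemma}
\begin{proof}
The coefficients on both sides are polynomials in the $h_{i,r}(\bpsi)$. By density, we may assume that $\bpsi$ is the normalized highest $l$-weight of a simple finite-dimensional module $V'$, of highest weight $\omega$. Let $\Pi$ act by $q^{-(\gamma,\gamma')}$ on $V_\gamma\otimes V'_{\gamma'}$. The coefficients of
\[
\check R=\Theta_V(z)\circ\Pi\circ\mathrm{flip}:V'\otimes V\to (V\otimes V')[[z]]
\]
are $\mathcal U_q\g$-linear \cite[32.1.5]{Lu}, so they commute with $S_i$.

Suppose that $\ell(s_iw)>\ell(w)$. Let $0\ne v'\in V'_{w\omega}$ and $v''=S_iv'$, and let $v'^*,v''^*$ be the coordinates along these two weight lines. We have $f_iv''=0$ and $v''^*\circ e_i=0$. By \cite[5.3.4]{Lu}, $S_i$ acts on a tensor product as
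\[
\Big(1+\sum_{n\ge1}c_nf_i^n\otimes e_i^n\Big)(S_i\otimes S_i)
\]
for certain scalars $c_n$. Therefore $S_i(v'\otimes y)=v''\otimes S_iy$ and $(1\otimes v''^*)S_i=S_i(1\otimes v'^*)$. It follows that
\[
(1\otimes v''^*)\check R(v''\otimes S_iy)=S_i(1\otimes v'^*)\check R(v'\otimes y).
\]
The factors coming from $\Pi$ on the two sides are equal. By Chari's theorem, we get $\kappa^{s_iw}_{V,T_{s_iw}\bpsi}S_i=S_i\kappa^w_{V,T_w\bpsi}$, and we conclude by induction on $\ell(w)$.
\end{proof}

In particular, $\kappa^w_{V,\bpsi}$ is conjugate to $\kappa^{w_0}_{V,\bpsi'}$, where $\bpsi'=T_{w_0}T_w^{-1}\bpsi$, by an operator which permutes the weight spaces through $ww_0$. The next lemma adapts the study of the operators $T_i(z)$ in \cite{FH1}.

\begin{lemma}\label{lem:degree}
Let $w\in W$ and let $\bpsi$ be rational. There is a real linear form $\mu$ on $P$ with the following property. For every simple finite-dimensional $V$ there is $f_V\in1+z\Ci[[z]]$ such that $f_V\kappa^w_{V,\bpsi}$ is a polynomial in $z$, and the leading coefficient of this polynomial is invertible on $V_\gamma$ for each weight $\gamma$ of $V$ that maximizes $\mu$.
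\end{lemma}
\begin{proof}
We may assume that $w=w_0$. Write $\kappa=\kappa^{w_0}_{V,\bpsi}$. Let $\mathcal X_j\subset\End V$ be the span of the $x^-_{j,m}$, $m\in\Z$. The operator $\partial=\epsilon\ad\tilde h_{j,-1}$ sends $x^-_{j,m}$ to $x^-_{j,m-1}$, so it is invertible on $\mathcal X_j$. By \eqref{eq:kappa0},
\[
\kappa x\kappa^{-1}=\psi_j(z\partial)^\epsilon x,\qquad x\in\mathcal X_j .
\]
The right-hand side is rational in $z$, and is $O(z^{\epsilon\deg\psi_j})$ at infinity.

Define $\mu$ by $\mu(\alpha_j)=-\epsilon\deg\psi_j$. Let $\omega$ be the highest weight of $V$, and let $g(z)$ be the eigenvalue of $\kappa$ on $V_\omega$. The spaces $\mathcal X_j$ generate $V$ from $V_\omega$. Hence $g^{-1}\kappa$ is rational, and it is $O(z^{\mu(\gamma-\omega)})$ on $V_\gamma$. The same argument for $\bpsi^{-1}$ shows that its inverse is $O(z^{-\mu(\gamma-\omega)})$ on $V_\gamma$. So $z^{-\mu(\gamma-\omega)}g^{-1}\kappa$ has an invertible limit on $V_\gamma$ as $z\to\infty$. Take for $f_V$ the product of $g^{-1}$ and a common denominator of $g^{-1}\kappa$.
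\end{proof}

\subsection{A finiteness theorem}
The use of normal elements in the second part of the next proof is modelled on the study of primitive ideals of quantized coordinate rings \cite{Jo}.

\begin{proposition}\label{prop:relations}
Let $L\in\catO^w$ be simple with parameter $(\lambda,\bpsi)$, and let $f_V$ be as in Lemma~\ref{lem:degree}.
\begin{enumerate}
\item For each simple finite-dimensional $V$, all but finitely many coefficients of $f_V(z)\Theta_V(z)$ lie in $\End V\otimes\Ann L$.
\item There are linearly independent $\gamma_i\in\Lambda$ and elements $c_i\in\bigoplus_mU^+_{m\delta}$, indexed by $i\in I$, such that $c_i-k^{\gamma_i}\in\Ann L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v$ span $L_\lambda$. Write $f_V=\sum_mf_mz^m$ and
\[
X(z)=f_V(z)\Theta_V(z)=\sum_\nu z^{n(\nu)}X_\nu,\qquad X_\nu=\sum_mf_m\Theta_{\nu-m\delta}.
\]
Let an element of degree $\beta$ act on the first tensor factor with the extra factor $z^{-n(\beta)}$. Then \eqref{eq:intertwine} holds with $X(z)$ in place of $\Theta$.

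We first show that $X(z)$ is polynomial on $V\otimes v$. Put $\mathcal P=\Ci((z))/\Ci[z^{\pm1}]$, and let $\zeta(y)$ be the image of $X(z)(y\otimes v)$ in $V\otimes L\otimes\mathcal P$. Suppose that $\zeta\neq0$. Choose a weight vector $y$ with $\zeta(y)\neq0$ for which $\hgt_w$ is maximal. For $E=E_{\beta_n}$, Lemma~\ref{lem:coprod} gives $\bar\Delta(E)(y\otimes v)=z^{-n(\beta_n)}Ey\otimes v$. Hence
\[
\Delta(E)\zeta(y)=z^{-n(\beta_n)}\zeta(Ey)=0.
\]
Let $\zeta_\eta\in V\otimes L_\eta\otimes\mathcal P$ be a non-zero component of $\zeta(y)$ for which $\hgt_w(\eta)$ is maximal. By Lemma~\ref{lem:coprod}, the component of $\Delta(E)\zeta(y)$ in $V\otimes L_{\eta+\bar\beta_n}\otimes\mathcal P$ is $(k^{\bar\beta_n}\otimes E)\zeta_\eta$. So $1\otimes E_{\beta_n}$ kills $\zeta_\eta$ for every $n$, and $\eta=\lambda$ by Corollary~\ref{cor:simple}. But $\zeta_\lambda$ is the class of the polynomial $f_V\kappa^w_{V,\bpsi}\,y\otimes v$, which is zero. This contradiction proves the claim.

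Next, \eqref{eq:intertwine} for $u=e_i$ reads
\[
(k_i\otimes e_i)X_\nu-X_\nu(k_i^{-1}\otimes e_i)=[X_{\nu+\alpha_i},e_i\otimes1].
\]
Let $c\in U^+$ be a matrix coefficient of $X_\nu$ from $V_\gamma$ to $V_{\gamma'}$. Then $c$ has weight $\bar\nu=\gamma-\gamma'$, and
\begin{equation}\label{eq:rec}
q^{(\bar\alpha_i,\gamma')}e_ic-q^{-(\bar\alpha_i,\gamma)}ce_i\quad\text{is a matrix coefficient of }X_{\nu+\alpha_i}\text{, or a sum of such.}
\end{equation}
Let $K_N$ be the span of the matrix coefficients of the $X_\nu$ with $\nu$ of height at least $N$. By \eqref{eq:rec}, $K_NU^+\subset U^+K_N$. For large $N$ we have $K_Nv=0$ by the first step, so $K_NL=K_NU^+v=0$. This proves (1).

For (2), choose $\nu$ of maximal height such that $X_\nu\neq0$ on $V\otimes L$. By \eqref{eq:rec}, a matrix coefficient $c$ of $X_\nu$ commutes on $L$ with each $e_i$ up to a non-zero scalar. Its kernel and image are submodules, so $c$ is zero or bijective on $L$. A bijective operator has weight zero, since the weights of $L$ lie in $\lambda+w\Lambda_-$. Thus $\nu=m\delta$ for some $m$, and $\gamma=\gamma'$. Now $ce_i=q^{2(\gamma,\bar\alpha_i)}e_ic$ on $L$. If $cv=\theta v$, it follows that
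\begin{equation}\label{eq:cartan}
c\text{ acts on }L_{\lambda+\eta}\text{ by the scalar }\theta q^{2(\gamma,\eta)},\qquad\eta\in\Lambda.
\end{equation}
In particular $X_{m\delta}$ is non-zero on $V\otimes v$. So $m$ is the degree of the polynomial $f_V\kappa^w_{V,\bpsi}$, and $X_{m\delta}$ acts on $V\otimes v$ by its leading coefficient.

Choose $u\in W$ such that $\mu\circ u$ is non-negative on $\Phi_+$, and take $V=L(Y_{i,1})$. The weight $\gamma=u\omega_i$ has multiplicity one and maximizes $\mu$. By Lemma~\ref{lem:degree}, the corresponding diagonal coefficient $c$ of $X_{m\delta}$ has $\theta\neq0$. Choose $N\ge1$ with $NP\subset\Lambda$, and put $\gamma_i=2Nu\omega_i$. By \eqref{eq:cartan}, a scalar multiple of $c^N$ acts on $L$ as $k^{\gamma_i}$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $w,w'\in W$ and let $L\in\catO^w$ be simple. Up to isomorphism, only finitely many simple modules of $\catO^{w'}$ are killed by $\Ann L$.
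\end{theorem}
\begin{proof}
Let $L'$ be such a module, with parameter $(\lambda',\bpsi')$. Put $\bpsi''=T_{w_0}T_{w'}^{-1}\bpsi'$. By Proposition~\ref{prop:relations}(1) and Lemma~\ref{lem:conj}, the series $f_V\kappa^{w_0}_{V,\bpsi''}$ is a polynomial for every simple $V$. Here $f_V$ depends only on $L$ and $V$.

Let $V_i=L(Y_{i,1})$, and let $V'_i$ be the fundamental module with lowest $l$-weight $Y_{i,1}^{-1}$ \cite[Lemma~6.8]{FM}. Let $a_i(z)$ be the eigenvalue of $\kappa^{w_0}_{V_i,\bpsi''}$ on the highest vector. By \eqref{eq:kappa0}, the eigenvalue of $\kappa^{w_0}_{V'_i,\bpsi''}$ on the lowest vector is $a_i(z)^{-1}$. Thus $f_{V_i}a_i$ and $f_{V'_i}a_i^{-1}$ are polynomials with constant term $1$, and their product does not depend on $L'$. This leaves finitely many possibilities for each $a_i$.

On the highest vector of $V_i$, the element $h_{j,-r}$ acts by $\delta_{ij}[r]_{q_i}/r$. Since the $\tilde h_{j,-r}$ form a basis of the span of the $h_{j,-r}$, the series $a_i$ determine $\bpsi''$. So there are finitely many possibilities for $\bpsi'$.

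Finally, by Lemma~\ref{lem:HC}, the eigenvalue of $c_i$ on $L'_{\lambda'}$ depends only on $\bpsi'$. By Proposition~\ref{prop:relations}(2), $\bpsi'$ therefore determines $\lambda'$ on a sublattice of finite index in $\Lambda$. We conclude by Corollary~\ref{cor:simple}.
\end{proof}

\section{Localizations}\label{sec:loc}

In this section we show that a finite sequence of localizations turns a simple module of one chamber into an object of $\D^{w'}$, where $w'$ is the opposite chamber across a face.

\subsection{Admissible elements}
For $E\in U$, let $\ell_E$ and $r_E$ be the operators of left and right multiplication by $E$.

\begin{definition}
A weight element $E\in U$ is \emph{admissible} if every $y\in U$ is killed by a finite product of operators $\ell_E-c\,r_E$ with $c\in\Ci^*$.
\end{definition}

\begin{lemma}
The root vectors $E_{\beta_n}$ of Theorem~\ref{thm:PBW} are admissible.
\end{lemma}
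\begin{proof}
The elements $y$ satisfying the condition for a given $E$ form a subalgebra. Indeed, suppose that $p(\ell_E,r_E)y=0$ and $p'(\ell_E,r_E)y'=0$. The linear map $s^am^bt^c\mapsto E^ayE^by'E^c$ on $\Ci[s,m,t]$ kills the ideal generated by $p(s,m)$ and $p'(m,t)$. This ideal contains their resultant in $m$, which is a non-zero multiple of a product of factors $s-ct$ with $c\neq 0$.

Take $E=e_i$. The condition is clear for $y=e_i$, $k_j^{\pm1}$ and $f_j$ with $j\ne i$. For $y=e_j$ it is the Serre relation. For $y=f_i$ it holds because $[e_i,f_i]$ is a combination of $k_i^{\pm1}$. So $e_i$ is admissible, and so are its images under Lusztig's automorphisms.
\end{proof}

Let $E$ be admissible, and let $A\subset U$ be a subalgebra containing $E$. For $y\in A$, the defining identity gives $d\geq0$ and $y',y''\in AyA$ with
\begin{equation}\label{eq:ore}
E^dy=y'E,\qquad yE^d=Ey''.
\end{equation}
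It also shows that $yE=0$ implies $E^dy=0$, and that $Ey=0$ implies $yE^d=0$. So the powers of $E$ form a two-sided denominator set in $A$. For an $A$-module $M$, put
\[
M_E=A[E^{-1}]\otimes_AM=\Ci[E^{\pm1}]\otimes_{\Ci[E]}M .
\]
This functor is exact, preserves weight gradings, and commutes with restriction to subalgebras containing $E$. By \eqref{eq:ore}, a two-sided ideal which kills $M$ also kills $M_E$.

For a complex $M$, let $\Gamma_EM$ be the total complex of $M\to M_E$, with $M$ in degree zero. There is a distinguished triangle $\Gamma_EM\to M\to M_E$.

\begin{definition}
Let $\cN(w',w)\subset D^b(\cM)$ be the triangulated subcategory generated by the modules on which some admissible $E\in\Uqb$, of weight in $w'\Phi_+\cap w\Phi_-$, acts bijectively.
\end{definition}

If $E$ is admissible, then $\tau(E)$ is admissible of the same weight. Hence $\vee$ preserves $\cN(w',w)$. Note also that $\cN(ww_0,w'w_0)=\cN(w',w)$.

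\begin{lemma}\label{lem:orth}
We have $\Hom(\D^{w'},\cN(w',w))=0$ and $\Hom(\cN(w',w),\D^w)=0$.
\end{lemma}
\begin{proof}
Let $E$ have weight in $w'\Phi_+$ and act bijectively on $X$. Let $M\in\catO^{w'}$. Then $E$ is locally nilpotent on $M$, so $M_E=0$. Localization is an exact left adjoint to an exact forgetful functor, whence
\[
\Ext^*_{\cM}(M,X)=\Ext^*_{\Uqb[E^{-1}]}(M_E,X)=0,
\]
the second group being computed among weight modules. This proves the first assertion. For $X\in\cN(w',w)$ and $M\in\D^w$, we have $\Hom(X,M)=\Hom(M^\vee,X^\vee)$. This vanishes by the first assertion for $\cN(ww_0,w'w_0)$.
\end{proof}

\subsection{Standard monomials}
Let $M=U^+v\in\catO^w$ be generated by a vector $v$ of weight $\lambda$. Fix root vectors as in Theorem~\ref{thm:PBW} for any chamber, not necessarily that of $w$. Let $\St(M)$ be the set of exponents $a$ such that $E^av$ is not in the span of the $E^bv$ with $b\prec a$. Put $\mathfrak d=\prod_{\alpha\in\Phi_+}(1-e^{-\alpha})$.

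\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item The vectors $E^av$, $a\in\St(M)$, form a basis of $M$. If $a+b\in\St(M)$, then $a\in\St(M)$.
\item All $a\in\St(M)$ are supported on one finite set $\mathcal S\subset\mathcal R$. If $\bar\beta\notin w\Phi_-$, then $a_\beta$ is bounded on $\St(M)$.
\item The module $M$ is Noetherian, and $\mathfrak d^N\chi(M)$ is a finite sum for large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:lead}, since $\prec$ is a well-ordering.

If $\beta$ occurs in some element of $\St(M)$, then $E_\beta v$ is one of the basis vectors. It lies in the finite-dimensional space $\bigoplus_{\nu\in\Phi\cup\{0\}}M_{\lambda+\nu}$, so only finitely many $\beta$ occur. If $\bar\beta\in w\Phi_+\cup\{0\}$, then the vectors $E_\beta^mv$ span a finite-dimensional space. This proves (2).

A strictly increasing chain of submodules $M_n$ gives a strictly increasing chain of monoid ideals $\N^{\mathcal S}\setminus\St(M/M_n)$. Such a chain is finite by Dickson's lemma. Moreover, the complement $\St(M)$ of a monoid ideal is a finite disjoint union of sets $a+\N^{\mathcal S'}$. By (2), every $\beta\in\mathcal S'$ has $\bar\beta\in w\Phi_-$. This proves (3).
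\end{proof}

\subsection{Crossing a face}\label{subsec:face}
Let $J\subset I$, let $w_J$ be the longest element of the corresponding parabolic subgroup, and put $w'=ww_J$. Define a linear form $\xi$ on $\Lambda$ by $\xi(w\alpha_i)=0$ for $i\in J$ and $\xi(w\alpha_i)=1$ for $i\notin J$. Then $\xi\ge0$ on both $w\Phi_+$ and $w'\Phi_+$, and
\[
w'\Phi_+\cap w\Phi_-=w'\Phi_+\cap\ker\xi .
\]

\begin{definition}
A \emph{slice} of a weight module $M$ is a subspace $\bigoplus_{\nu\in\ker\xi}M_{\eta+\nu}$. Its \emph{growth} is
\[
\limsup_{t\to\infty}\ \log_t\sum_{\nu\in\ker\xi,\ |\nu|\le t}\dim M_{\eta+\nu}.
\]
We denote by $d_\xi(M)$ the supremum of the growths of the slices of $M$.
\end{definition}

For an extension of two modules, $d_\xi$ is the maximum of the two values.

\begin{proposition}\label{prop:face}
Let $L\in\catO^w$ be simple. There are admissible elements $E_1,\dots,E_r$ of $U^+$, with weights in $w'\Phi_+\cap w\Phi_-$, such that $\Gamma=\Gamma_{E_r}\cdots\Gamma_{E_1}$ has the following properties.
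\begin{enumerate}
\item $\Gamma L\in\D^{w'}$, its cohomology is killed by $\Ann L$, and the cone of $\Gamma L\to L$ lies in $\cN(w',w)$.
\item $\mathfrak d^N\chi(\Gamma L)=\mathfrak d^N\chi(L)$ for large $N$.
\item The number $d=d_\xi(L)$ is an integer. We have $H^j(\Gamma L)=0$ unless $0\le j\le d$, and $d_\xi(H^j(\Gamma L))\le j$, with equality for $j=d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $L=U^+v$, and use the root vectors of the chamber $w'$. Choose $n_0$ such that every $\beta_n\in\mathcal S$ has $n\le n_0$. Let $E_1,\dots,E_r$ be those $E_{\beta_n}$ with $n\le n_0$ and $\xi(\bar\beta_n)=0$, taken in order, and let $\nu_1,\dots,\nu_r$ be their weights.

Since $\xi(\bar\beta_n)\ge0$ for all $n$, the relation of Theorem~\ref{thm:PBW}(3) between $E_j$ and $E_l$, for $j<l$, involves only $E_j,\dots,E_l$. So the ordered monomials in $E_j,\dots,E_r$ form a basis of a subalgebra $R_j$. The algebra $R=R_1$ is an iterated Ore extension of $\Ci$, and it is connected graded by $\hgt_{w'}$. In particular it is Noetherian of global dimension $r$.

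\emph{Step 1: each slice of $L$ is a finitely generated $R$-module.}
By \eqref{eq:lead} and induction on $\prec$, the $R$-module $L$ is generated by the vectors $E^av$ with $a\in\St(L)$ not involving $E_1,\dots,E_r$. Such an $a$ involves two kinds of roots $\beta\in\mathcal S$. If $\bar\beta\notin w\Phi_-$, then $a_\beta$ is bounded by Lemma~\ref{lem:standard}. If $\bar\beta\in w\Phi_-$, then $\xi(\bar\beta)<0$, by the choice of $n_0$. So only finitely many of these generators lie in a given slice.

\emph{Step 2: the free module.}
We have $R_j[E_j^{-1}]=\bigoplus_{m\in\Z}R_{j+1}E_j^m$. As a complex of left $R_{j+1}$-modules, $\Gamma_{E_j}R_j$ is therefore quasi-isomorphic to $\bigoplus_{m\ge1}R_{j+1}E_j^{-m}[-1]$. The later localizations commute with restriction to $R_{j+1}$ and with direct sums. By induction, $\Gamma R$ has cohomology only in degree $r$, and
\begin{equation}\label{eq:free}
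\chi(H^r(\Gamma R))=\prod_{j=1}^r\sum_{m\ge1}e^{-m\nu_j}.
\end{equation}

The functor $\Gamma$ acts slice by slice. By Step 1, each slice of $L$ has a finite resolution by finitely generated graded free $R$-modules. By \eqref{eq:free}, each slice of $H=H^j(\Gamma L)$ has finite-dimensional weight spaces, and $\hgt_{w'}$ is bounded above on its weights. Moreover, $\xi$ is bounded above on the weights of $H$, as it is on those of $L$.

\emph{Step 3: proof of (1).}
The terms of $\Gamma L$ are killed by $\Ann L$, and the assertion about the cone follows from the triangles defining the $\Gamma_{E_j}$. Let $\Omega$ be the set of weights $\lambda'$ occurring in the parameters of simple modules of $\catO^{w'}$ killed by $\Ann L$. It is finite by Theorem~\ref{thm:finite}.

Let $H'$ be a non-zero subquotient of $H$. Choose a weight $\eta$ of $H'$ by maximizing first $\xi$ and then $\hgt_{w'}$. A non-zero vector of $H'_\eta$ is $w'$-singular. The submodule that it generates lies in $\catO^{w'}$, and has a simple quotient whose singular vectors have weight $\eta$. Thus $\eta\in\Omega$.

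So every non-zero subquotient of $H$ has a weight in $\Omega$, and the length of $H$ is at most $\sum_{\eta\in\Omega}\dim H_\eta<\infty$. Taking $H'$ simple shows that all composition factors lie in $\catO^{w'}$.

\emph{Step 4: proof of (2).}
By \eqref{eq:free}, both $\chi(R)$ and $\chi(\Gamma R)$ become $1$ after multiplication by $\prod_j(1-e^{\nu_j})$. Using the free resolutions, we see that this product kills $\chi(\Gamma L)-\chi(L)$.

\emph{Step 5: proof of (3).}
Let $Y$ be a non-zero slice of $L$, and let $\mathfrak m$ be the augmentation ideal of $R$. The cohomology of $\Gamma Y$ is $\mathfrak m$-torsion by Step 2. The cone of $\Gamma Y\to Y$ is built from modules on which some $E_j$ is bijective. By the proof of Lemma~\ref{lem:orth}, these modules have no local cohomology at $\mathfrak m$. Hence $H^j(\Gamma Y)=H^j_{\mathfrak m}(Y)$.

A connected graded iterated Ore extension such as $R$ is Auslander regular and Cohen--Macaulay \cite{LS}, hence Artin--Schelter regular \cite{Le}. By local duality \cite{Ye}, $H^j_{\mathfrak m}(Y)$ is the graded dual of $\Ext_R^{r-j}(Y,R)$, up to a shift of grading. The growth of $Y$ is its Gelfand--Kirillov dimension $d_Y$, which is an integer at most $r$. The Auslander and Cohen--Macaulay conditions say that $\Ext_R^{r-j}(Y,R)$ vanishes for $j>d_Y$ and has dimension at most $j$, with equality for $j=d_Y$. Taking the supremum over the slices gives (3).
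\end{proof}

\section{Equivalences between the categories \texorpdfstring{$\catO^w$}{Ow}}\label{sec:equiv}

In this section we prove the main theorem and study its effect on simple modules. We then show that it has no analogue for the abelian categories.

\subsection{Derived equivalences}
\begin{theorem}\label{thm:main}
For all $w,w'\in W$ there is an equivalence of triangulated categories $F_{w',w}:\D^w\to\D^{w'}$, characterized by natural isomorphisms
\begin{equation}\label{eq:universal}
\Hom_{D^b(\cM)}(N,F_{w',w}M)\simeq\Hom_{D^b(\cM)}(N,M),\qquad M\in\D^w,\ N\in\D^{w'}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item If $\ell(w^{-1}w'')=\ell(w^{-1}w')+\ell(w'^{-1}w'')$, then $F_{w'',w'}F_{w',w}\simeq F_{w'',w}$.
\item It is the identity on $\D^w\cap\D^{w'}$, in particular on finite-dimensional modules.
\item $F_{w',w}(M\otimes V)\simeq F_{w',w}(M)\otimes V$ for every finite-dimensional $V\in\cM$.
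\item For large $N$, the expressions $\mathfrak d^N\chi(M)$ and $\mathfrak d^N\chi(F_{w',w}M)$ are the same finite sum.
\end{enumerate}
\end{theorem}
\begin{proof}
We claim that every $M\in\D^w$ fits into a distinguished triangle
\begin{equation}\label{eq:triangle}
M'\to M\to X,\qquad M'\in\D^{w'},\ X\in\cN(w',w).
\end{equation}
By Lemma~\ref{lem:orth} and the octahedral axiom, the objects admitting such a triangle form a triangulated subcategory. So Proposition~\ref{prop:face} proves the claim when $w'=ww_J$, in particular when $w'=ws_i$.

If $w,w',w''$ are as in (1), then $\cN(w',w)$ and $\cN(w'',w')$ are contained in $\cN(w'',w)$. Hence the maps $M''\to M'\to M$ from two such triangles compose to a map with cone in $\cN(w'',w)$. The claim follows by induction along a reduced expression of $w^{-1}w'$.

By Lemma~\ref{lem:orth}, the map $M'\to M$ induces the isomorphism \eqref{eq:universal}. So $M\mapsto M'$ defines a triangulated functor $F=F_{w',w}$, and the previous paragraph proves (1).

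Let $M_1,M_2\in\D^w$. The two halves of Lemma~\ref{lem:orth} give
\[
\Hom(M_1,M_2)\simeq\Hom(FM_1,M_2)\simeq\Hom(FM_1,FM_2).
\]
Thus $F$ is fully faithful.

Let $N\in\D^{w'}$. Apply the claim to $N^\vee\in\D^{w'w_0}$ and the chamber $ww_0$, and then dualize. We obtain a map
\begin{equation}\label{eq:inverse}
N\to GN:=(F_{ww_0,w'w_0}N^\vee)^\vee,
\end{equation}
with $GN\in\D^w$ and with cone in $\cN(w',w)$. This is a triangle of the form \eqref{eq:triangle} for $GN$. Hence $N\simeq FGN$, and $F$ is an equivalence with inverse $G$.

Property (2) follows from \eqref{eq:universal}. Property (4) follows from Lemma~\ref{lem:standard}(3), Proposition~\ref{prop:face}(2) and (1).

For (3), we first check that $-\otimes V$ preserves $\catO^w_f$. If $L=U^+v$ is simple, then $v\otimes V$ generates $L\otimes V$. So $L\otimes V$ is Noetherian by Lemma~\ref{lem:standard}. Its graded dual, formed with the antipode, is the tensor product of $V^*$ with a simple module of $\catO^{ww_0}$, and is Noetherian for the same reason. Thus $L\otimes V$ has finite length. Now $-\otimes V$ has a left adjoint $-\otimes V'$, where $V'$ is a dual of $V$. For $N\in\D^{w'}$, we get
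\[
\Hom(N,M\otimes V)\simeq\Hom(N\otimes V',M)\simeq\Hom(N\otimes V',FM)\simeq\Hom(N,FM\otimes V).\qedhere
\]
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, with positive root $\alpha$ and reflection $s$. Consider the $q$-oscillator module $L=\Ci[t]$, where $t^n$ has weight $-n\alpha$ and
\[
e_0t^n=t^{n+1},\qquad e_1t^n=\frac{1-q^{2n}}{1-q^2}\,t^{n-1}.
\]
Localizing at $e_0$ gives $F_{s,e}L=(\Ci[t^{\pm1}]/\Ci[t])[-1]$. This is a simple module of $\catO^s$, placed in degree $1$. Property (4) is the identity $1/(1-e^{-\alpha})=-e^\alpha/(1-e^\alpha)$. Localizing again, now at $e_1$, gives $F_{e,s}F_{s,e}L=L[-2]$.
\end{example}

\subsection{Simple modules and primitive ideals}
We return to the notation of Section~\ref{subsec:face}.

\begin{theorem}\label{thm:perverse}
Let $w'=ww_J$ and $F=F_{w',w}$. Let $L\in\catO^w$ be simple, and put $d=d_\xi(L)$.
\begin{enumerate}
\item The cohomology of $FL$ lies in degrees $0,\dots,d$. It has exactly one composition factor $L^\dagger$ with $d_\xi(L^\dagger)=d$, counted with multiplicity, and this factor occurs in degree $d$. All other factors have $d_\xi<d$.
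\item The map $L\mapsto L^\dagger$ is a bijection between the simple modules of $\catO^w$ and those of $\catO^{w'}$, and $\Ann L^\dagger=\Ann L$.
\end{enumerate}
\end{theorem}
\begin{proof}
For either chamber, let $\catO_{\le d}$ be the Serre subcategory of finite length modules with $d_\xi\le d$. Let $\D_{\le d}$ consist of the complexes with cohomology in $\catO_{\le d}$. The quotient $\D_{\le d}/\D_{\le d-1}$ has a $t$-structure with heart $\catO_{\le d}/\catO_{\le d-1}$.

By Proposition~\ref{prop:face}(3), $F$ preserves each $\D_{\le d}$, and $F[d]$ sends the heart of the quotient into the heart. The chambers $w'w_0$ and $ww_0$ are opposite across the face defined by $-\xi$, and $\vee$ preserves $d_\xi$. By \eqref{eq:inverse}, the same two statements therefore hold for $G$ and $G[-d]$.

So $F[d]$ induces an equivalence between the two hearts, and matches their simple objects. This proves (1) and the bijectivity in (2). By Proposition~\ref{prop:face}(1), $\Ann L$ kills $L^\dagger$. The same statement and \eqref{eq:inverse} show that $\Ann L^\dagger$ kills the cohomology of $GL^\dagger$, which has $L$ as a composition factor.
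\end{proof}

Combining the case $|J|=1$ with Theorem~\ref{thm:finite}, we obtain the following.

\begin{corollary}
For each ideal $\mathcal I\subset\Uqb$, the number of simple modules of $\catO^w$ with annihilator $\mathcal I$ is finite and independent of $w$. In particular, all the categories $\catO^w$ give the same primitive ideals.
\end{corollary}

\subsection{The abelian categories}
An automorphism $\sigma$ of the affine Dynkin diagram acts on $\Lambda$ by $\bar\alpha_j\mapsto\bar\alpha_{\sigma(j)}$.

\begin{theorem}\label{thm:abelian}
The categories $\catO^w$ and $\catO^{w'}$ are equivalent if and only if $\sigma(w\Lambda_-)=w'\Lambda_-$ for some automorphism $\sigma$ of the affine Dynkin diagram.
\end{theorem}
\begin{proof}
Such a $\sigma$ acts on $\Uqb$, which proves sufficiency. This also settles the case of $\mathfrak{sl}_2$, so we assume $|\hat I|\ge3$. We use repeatedly that $\sum_{j\in\hat I}n_j\bar\alpha_j=0$ only if $\sum_jn_j\alpha_j$ is a multiple of $\delta$.

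The one-dimensional modules $\Ci_\lambda$ are exactly the simple objects without self-extensions. Indeed, the $e_j$ act by zero on a module with a single weight, so $\Ext^1(\Ci_\lambda,\Ci_\lambda)=0$. Any other simple module $L$ has $\bpsi\neq1$, by Corollary~\ref{cor:simple}. Replace $e_0$ by $(1+\varepsilon)e_0$ on $L\otimes\Ci[\varepsilon]/(\varepsilon^2)$. Then $h_{i,r}$ acts on the singular vectors by $(1+r\varepsilon)h_{i,r}(\bpsi)$, so this self-extension does not split.

An equivalence therefore sends $\Ci_\lambda$ to $\Ci_{\varphi(\lambda)}$, for some bijection $\varphi$. We have $\Ext^1(\Ci_\lambda,\Ci_\eta)\neq0$ if and only if $\eta-\lambda$ is one of the $\bar\alpha_j$. Hence
\[
\varphi(\lambda+\bar\alpha_j)=\varphi(\lambda)+\bar\alpha_{\sigma_\lambda(j)}
\]
for permutations $\sigma_\lambda$ of $\hat I$. For $i\ne j$, compare the two paths from $\lambda$ to $\lambda+\bar\alpha_i+\bar\alpha_j$. This gives $\sigma_{\lambda+\bar\alpha_i}(j)=\sigma_\lambda(j)$, and so $\sigma_{\lambda+\bar\alpha_i}=\sigma_\lambda$. The $\bar\alpha_i$ generate $\Lambda$ as a monoid. Thus on $\Lambda$ we have $\varphi(\nu)=\varphi(0)+\sigma(\nu)$, where $\sigma$ is a linear automorphism permuting the $\bar\alpha_j$.

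For $i\ne j$, consider a uniserial module whose composition factors, starting from the top, have weights
\[
\lambda,\quad\lambda+\bar\alpha_j,\quad\lambda+\bar\alpha_j+\bar\alpha_i,\quad\dots,\quad\lambda+\bar\alpha_j+m\bar\alpha_i .
\]
It must have a basis $v,e_jv,e_ie_jv,\dots,e_i^me_jv$, with all other actions of the generators on this basis equal to zero. The Serre relations hold on it exactly when $m\le-C_{ij}$. So the category determines $C_{ij}$, and $\sigma$ is a diagram automorphism.

Finally, let $0\ne\nu\in\Lambda$. The family $(\Ci_{\lambda+n\nu})_{n\ge0}$ has a coproduct in $\catO^w$ if and only if $\nu\in w\Lambda_-$. In that case the direct sum is a coproduct. Conversely, each member of the family is a retract of any coproduct, so all the weights $\lambda+n\nu$ occur in one object of $\catO^w$. Therefore $\sigma(w\Lambda_-)=w'\Lambda_-$.
\end{proof}

\begin{example}
For $\mathfrak{sl}_3$, the six categories fall into two classes, according to the parity of $\ell(w)$. In particular $\catO$ and $\catO^{s_1}$ are not equivalent.
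\end{example}

\begin{remark}
The finite length condition cannot be dropped from Theorem~\ref{thm:main}. Take $\nu\in w\Phi_-\cap w'\Phi_+$. A functor fixing the one-dimensional modules would send $\bigoplus_{n\geq0}\Ci_{n\nu}\in\catO^w$ to a complex having every $\Ci_{n\nu}$ as a direct summand. The cohomology of such a complex is not in $\catO^{w'}$.
\end{remark}

\section{Braid group actions for quantum loop algebras}\label{sec:loop}

In this section we pass from $\Uqb$ to $U=\Uqlg$. Define $\hO^w$ and $\hD^w$ as before, using weight $U$-modules. Thus $\hO=\hO^e$ is the category studied in \cite{MY}. We write $\hD=\hD^e$.

\subsection{Restriction to the Borel subalgebra}
The following fact is known; compare \cite[Section~5.3]{Wa}.

\begin{lemma}\label{lem:restrict}
Let $M$ be a weight $U$-module with finite-dimensional weight spaces. Every $\Uqb$-submodule of $M$ is a $U$-submodule.
\end{lemma}
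\begin{proof}
Fix $i$, a sign and a weight $\lambda$. Let $\mathcal X_m$ be the span of the restrictions to $M_\lambda$ of the $x^\pm_{i,n}$ with $n\ge m$. The commutator with $h_{i,1}$ maps $\mathcal X_m$ onto $\mathcal X_{m+1}$, and the commutator with $h_{i,-1}$ maps $\mathcal X_{m+1}$ onto $\mathcal X_m$. So these nested finite-dimensional spaces all equal $\mathcal X_1$.
\end{proof}

Applying the lemma to graphs, we see that $\Uqb$-linear maps between such modules are $U$-linear. A simple module $L\in\hO^w$ stays simple over $\Uqb$. The complex $\Gamma L$ of Proposition~\ref{prop:face} is a complex of $U$-modules, because the $E_j$ are admissible in $U$, and it lies in $\hD^{w'}$.

Define $\cN(w',w)$ using weight $U$-modules and admissible elements of $U$. The proofs of Lemma~\ref{lem:orth} and Theorems~\ref{thm:main} and~\ref{thm:perverse} then apply without change. They give equivalences $F_{w',w}:\hD^w\to\hD^{w'}$ with the same properties, where $V$ is now a $U$-module in Theorem~\ref{thm:main}(3).

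\subsection{The braid group action}
For a $U$-module $M$, let $\sT_{w*}M$ be the same space, with $x$ acting as $\sT_w^{-1}(x)$. This functor maps $\hD^u$ onto $\hD^{wu}$. Put
\[
\Sigma_w=F_{e,w}\circ\sT_{w*}:\hD\to\hD .
\]

\begin{theorem}\label{thm:braid}
\begin{enumerate}
\item The $\Sigma_w$ are autoequivalences, and $\Sigma_u\Sigma_w\simeq\Sigma_{uw}$ whenever $\ell(uw)=\ell(u)+\ell(w)$. So the braid group of $\g$ acts on $\hD$, up to isomorphism of functors.
\item The induced action on the Grothendieck group $K_0(\hD)$ factors through $W$.
\item Finite-dimensional modules of type $1$ are fixed up to isomorphism. The character, viewed as a rational function, is $W$-equivariant.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:universal}, $\sT_{u*}F_{w',w}\simeq F_{uw',uw}\sT_{u*}$. If the lengths add, Theorem~\ref{thm:main}(1) gives
\[
\Sigma_u\Sigma_w\simeq F_{e,u}F_{u,uw}\sT_{uw*}\simeq\Sigma_{uw}.
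\]
This proves (1). Part (3) follows from Theorem~\ref{thm:main}(2) and (4), because $\sT_w$ is implemented by an operator on each finite-dimensional module of type $1$ \cite[37.1.2]{Lu}.

For (2), let $s=s_i$. Then $\Sigma_s^2\simeq F_{e,s}F_{s,e}\sT_{s*}^2$. We show that $\sT_{s*}^2$ and $F_{e,s}F_{s,e}$ both act trivially on $K_0(\hD)$.

Let $L\in\hO$ be simple. The module $\sT_{s*}^2L$ has the same weights as $L$. By Drinfeld's triangular decomposition, the weight zero element $\sT_s^{-2}(h_{j,r})-h_{j,r}$ acts on every highest vector by a universal polynomial in the $k_l^{\pm1}$ and $h_{l,m}$. This polynomial vanishes for finite-dimensional $L$, since then $\sT_{s*}^2L\simeq L$. It is therefore zero by density. So $\sT_{s*}^2L$ and $L$ have the same parameter, and they are isomorphic.

Let $\varsigma$ be the anti-automorphism of $U$ which exchanges $x^+_{j,m}$ with $x^-_{j,m}$ and fixes $k_j$ and $h_{j,r}$. Let $M^\star$ be the graded dual of $M$, twisted by $\varsigma$. This duality preserves each $\hO^w$ and the parameters of its simple modules. So it acts trivially on each $K_0(\hD^w)$. Since $\varsigma$ preserves admissibility and changes the sign of weights, $\star$ takes $\cN(s,e)$ to $\cN(e,s)$.

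Dualize the triangle \eqref{eq:triangle} for $M\in\hD$ and $w'=s$. We get a map $M^\star\to(F_{s,e}M)^\star$ with cone in $\cN(e,s)$. Hence $M^\star\simeq F_{e,s}((F_{s,e}M)^\star)$, and
\[
[M]=[M^\star]=F_{e,s}[(F_{s,e}M)^\star]=[F_{e,s}F_{s,e}M].\qedhere
\]
\end{proof}

\begin{remark}
The action on $\hD$ itself does not factor through $W$. Take $J=\{i\}$ and a simple $L\in\hO$ with $d=d_\xi(L)>0$. For example, this holds whenever $f_i$ does not act nilpotently on the highest vector. By Theorem~\ref{thm:perverse}, $\Sigma_{s_i}^nL$ has non-zero cohomology in degree $nd$ for every $n\ge1$.
\end{remark}

\section{Further direction}\label{sec:further}

\subsection{The ambient category}
The extension groups in $\D^w$ are computed among all weight modules. We have not shown that the natural functor $D^b(\catO^w_f)\to\D^w$ is an equivalence. The corresponding statement for quantized symplectic resolutions is known under suitable hypotheses \cite{BLPW}.

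\subsection{Relation with \texorpdfstring{$q$}{q}-characters}
Theorem~\ref{thm:main} attaches to each finite length module $M$ of $\catO$ a family $(\chi_q(F_{w,e}M))_{w\in W}$, with one entry for each completion used in \cite{FH2}. We expect the action of Theorem~\ref{thm:braid}(2) to correspond, through such families, to the Weyl group action of Frenkel and Hernandez. We have only proved equivariance for ordinary characters, and we do not address the character conjectures of \cite{Wa}.

We also expect $F_{w,w'}F_{w',w}$ to act trivially on $K_0(\D^w)$ for the Borel algebra. The proof in Section~\ref{sec:loop} does not apply there, because $\varsigma$ does not preserve $\Uqb$.

\end{document}
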